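\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}
\title[Time correlations in LPP: a short proof]{A Short Proof of the Time Correlation Exponents in Last Passage Percolation}
\author{Claude}
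\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the last passage time across an $n\times n$ square with i.i.d.\ exponential weights. Basu and Ganguly showed that $\Corr(T_n,T_r)$ has order $(r/n)^{1/3}$ when $r\ll n$, and that $1-\Corr(T_n,T_r)$ has order $((n-r)/n)^{2/3}$ when $n-r\ll n$. We give a short proof that covers all $1\le r<n$. Each of the four inequalities follows in a few lines from one-point estimates and a single $L^2$ bound on the error in superadditivity, and that bound comes from one path crossing with the stationary model. No localization of polymers, barrier event or resampling is needed. The same crossing gives their estimate on local fluctuations of the weight profile, with a stronger tail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Attach i.i.d.\ exponential weights $\omega_v$ of mean one to the vertices of $\Z^2$. The weight of an up-right path is the sum of $\omega$ over its vertices, both endpoints included. For $u\preceq v$, the last passage time $T_{u,v}$ is the largest weight of such a path from $u$ to $v$. The maximizing path is almost surely unique and is called the polymer. Write $\N=\{1,2,\dots\}$, $\mathbf n=(n,n)$ and $T_n=T_{\mathbf 1,\mathbf n}$. The variable $T_n$ fluctuates around $4n$ on the scale $n^{1/3}$ \cite{Jo00}. Our subject is the dependence between these fluctuations at two times, as measured by
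$$\rho(n,r):=\Corr(T_n,T_r).$$
We prove the following two theorems, which in the regimes $1\ll r\ll n$ and $1\ll n-r\ll n$ are the main result of Basu and Ganguly \cite{BG}.

\begin{maintheorem}\label{t:upper}
There is an absolute constant $C$ such that for all integers $1\le r<n$,
$$\mathrm{(i)}\quad \rho(n,r)\le C\Big(\frac rn\Big)^{1/3},\qquad\qquad
\mathrm{(ii)}\quad 1-\rho(n,r)\le C\Big(\frac{n-r}n\Big)^{2/3}.$$
\end{maintheorem}

\begin{maintheorem}\label{t:lower}
There is an absolute constant $c>0$ such that for all integers $1\le r<n$,
$$\mathrm{(i)}\quad \rho(n,r)\ge c\Big(\frac rn\Big)^{1/3},\qquad\qquad
\mathrm{(ii)}\quad 1-\rho(n,r)\ge c\Big(\frac{n-r}n\Big)^{2/3}.$$
\end{maintheorem}

In \cite{BG} paths start at $\mathbf 0$. This amounts to replacing $(n,r)$ by $(n+1,r+1)$, which changes $r/n$ and $(n-r)/n$ by a factor of at most two.

\begin{remark}
The exponents were predicted by Ferrari and Spohn \cite{FS}. According to \cite{BG}, they were first established for the Airy line ensemble in unpublished work of Corwin and Hammond. Ferrari and Occelli \cite{FO} treated the limit $n\to\infty$ with $r/n$ fixed, and identified the leading coefficients. The finite $n$ proof in \cite{BG} rests on transversal fluctuation estimates. For the lower bounds it conditions on barriers around a thin rectangle, and bounds the variance of the confined polymer by resampling. Basu, Sepp\"al\"ainen and Shen \cite{BSS} proved the analogue for the inverse-gamma polymer, by an argument that also applies to the present model. They use stationary comparisons and a simpler resampling, and they avoid the Tracy--Widom limit, but they keep the barriers and the constrained variance. Corwin, Ghosal and Hammond \cite{CGH} proved the analogue for the KPZ equation, using the Brownian Gibbs property.
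\end{remark}

The third theorem of \cite{BG} concerns the weight profile $L_{n,i}:=T_{\mathbf 1,(n+i,n-i)}$, defined for integers $|i|<n$. We do not need it for Theorems \ref{t:upper} and \ref{t:lower}, but our lemmas give it quickly in the following form.

\begin{maintheorem}\label{t:profile}
There is an absolute constant $c>0$ such that for all $s\ge1$, $z\ge 1$ and $n\ge s^{3/2}$,
$$\P\Big(\max_{|i|<s}L_{n,i}-L_{n,0}\ge zs^{1/2}\Big)\le 4\exp\big(-c\min\{z^2,\,zs^{1/2}\}\big).$$
\end{maintheorem}

The bound in \cite{BG} is $\exp(-cz^{4/9})$ for large $z$ and $s$. The other by-product of that paper, the variance estimate for polymers in thin rectangles, is neither used nor reproved here.

\subsection{Key ideas and organization of the paper}
For $1\le r<n$ write
\begin{equation}\label{e:dec}
T_n=X+Y+\Delta,\qquad\text{where}\quad X:=T_r,\quad Y:=T_{\mathbf{r+1},\mathbf n}.
\end{equation}
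The variables $X$ and $Y$ are independent, and $Y$ has the law of $T_{n-r}$. Joining their two polymers through the vertex $(r+1,r)$ shows that $\Delta\ge0$. The only two-time estimate we need is the following.

\begin{proposition}\label{p:defect}
There is an absolute constant $K$ such that $\|\Delta\|_2\le K\min\{r,n-r\}^{1/3}$ for all $1\le r<n$.
\end{proposition}

The upper bounds follow from this by the Cauchy--Schwarz inequality. For the lower bounds the apparent obstacle is that $\Delta$ may fluctuate as much as $X$, so that $\Cov(X,\Delta)$ could cancel $\Var X$. The barriers in \cite{BG,BSS} serve to make the error smaller than the main term. We use the sign of the error instead. Once $X$ exceeds the mean of $X+\Delta$, so does $X+\Delta$, and on this event there is no cancellation. The FKG inequality lets us discard the rest. This gives
$$\Cov(T_r,T_n)\ge \E(X-\E X-\E\Delta)_+^2 .$$
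The right side has order $r^{2/3}$ however large $K$ is, because the Tracy--Widom law is unbounded above. The same expression with $Y$ in place of $X$ bounds $(1-\rho^2)\Var T_n$ from below.

To prove Proposition \ref{p:defect} we may assume $n-r\le r$, and we must bound $T_n-T_r$ from above. By symmetry we may also assume that the polymer to $\mathbf n$ passes weakly to the right of $\mathbf r$. Take a stationary model whose polymer to $\mathbf r$ is likely to start along the horizontal axis. The two polymers then cross, so $T_n-T_r$ is at most the corresponding stationary increment. That increment is distributed as a single passage time across a square of side $n-r$. We never need to know how far from $\mathbf r$ the polymer passes.

\begin{remark}
Several ingredients are borrowed. The closest precedent for our lower bound is \cite{CGH}, where a covariance is bounded below by combining monotonicity with an upper tail event (see the appendix there). Lemma \ref{l:cov}(i) is a streamlined form of that idea. The use of Cauchy--Schwarz and of the identity \eqref{e:regress} is as in \cite{BG}. Lemma \ref{l:rains} is due to Rains \cite{Ra}. Its proof and the estimates of Lemma \ref{l:stat} are due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20,EJS23}, and are included for completeness. Lemma \ref{l:cross} is a version of the comparison lemma of Cator and Pimentel \cite{CP}, and Theorem \ref{t:profile} is a standard application of it. In \cite{CP,FO,BSS} that comparison controls spatial increments. The contribution here is to apply it directly to a temporal increment, and to reduce all four correlation bounds to Proposition \ref{p:defect}.
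\end{remark}

\subsection*{Organization of the paper}
Section \ref{s:local} proves Proposition \ref{p:defect} and Theorem \ref{t:profile}. Sections \ref{s:upper} and \ref{s:lower} prove Theorems \ref{t:upper} and \ref{t:lower}. Appendix \ref{s:app} states the results we quote: the FKG inequality, two facts about the law of the single variable $T_n$, and the Burke property. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $x_+^2$ means $(\max\{x,0\})^2$.

\section{Local fluctuations of passage times}\label{s:local}

\subsection{The model with boundary weights}
Let $a,b\in(-\frac12,\frac12)$. Keep the weights $\omega_v$ on $\N^2$, give the origin weight $0$, and for $i\in\N$ give the vertices $(i,0)$ and $(0,i)$ the weights
$$\frac{\omega_{(i,0)}}{\frac12+a}\qquad\text{and}\qquad\frac{\omega_{(0,i)}}{\frac12+b}.$$
Let $G^{a,b}(v)$ be the last passage time from $\mathbf 0$ to $v$ in these weights. Splitting according to the first step,
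$$G^{a,b}_n:=G^{a,b}(\mathbf n)=\max\{H^a_n,V^b_n\},$$
where $H^a_n$ and $V^b_n$ are the best weights of paths that start horizontally and vertically. Note that $H_n^a$ decreases in $a$ and does not involve $b$, while $V_n^b$ decreases in $b$ and does not involve $a$. When $a+b=0$ the model is stationary in the sense of Theorem \ref{t:burke}.

Define the odd function
$$g(t):=\log\frac{1+2t}{1-2t}-4t=2\sum_{j\ge1}\frac{(2t)^{2j+1}}{2j+1},\qquad |t|<\tfrac12 .$$
For $t\geq 0$ the series lies between $\frac{16}3t^3$ and $\frac{16}{3}t^3/(1-4t^2)$. Hence
\begin{equation}\label{e:g}
5t^3\le g(t)\le 8t^3\qquad\text{for }0\le t\le\tfrac14 .
\end{equation}

\begin{lemma}\label{l:rains}
For $a,b\in(-\frac12,\frac12)$ and $n\in\N$ we have $\E\, e^{(a+b)(G^{a,b}_n-4n)}=e^{n(g(a)+g(b))}$.
\end{lemma}

\begin{proof}
Write $G^{a,b}_n=G^{a,b}(n,0)+\big(G^{a,b}(n,n)-G^{a,b}(n,0)\big)$. The first term is the sum of the $n$ horizontal boundary weights. Multiplying the exponential density of rate $\frac12+a$ by $e^{(a+b)w}$ gives $\frac{1+2a}{1-2b}$ times the exponential density of rate $\frac12-b$. Therefore
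$$\E\, e^{(a+b)G^{a,b}_n}
=\Big(\frac{1+2a}{1-2b}\Big)^n\,\E\, e^{(a+b)\left(G^{-b,b}(n,n)-G^{-b,b}(n,0)\right)}
=\Big(\frac{1+2a}{1-2b}\Big)^n\Big(\frac{1+2b}{1-2a}\Big)^n .$$
The last step uses Theorem \ref{t:burke}, by which the increment is a sum of $n$ independent exponentials of rate $\frac12+b$.
\end{proof}

Given $0<\e\le\frac18$, we write
$$G:=G^{-\e,\e},\qquad \cA_n:=\{H_n^{-\e}\ge V_n^{\e}\}.$$
Thus $G$ is stationary, and on $\cA_n$ the value $G_n$ is attained by a path that starts horizontally.

\begin{lemma}\label{l:stat}
For $0<\e\le\frac18$, $n\in\N$ and $x\in\R$,
$$\mathrm{(i)}\quad\P(\cA_n^c)\le e^{-n\e^3},\qquad\qquad
\mathrm{(ii)}\quad\P(G_n\ge 4n+x)\le 2e^{64n\e^3-\e x}.$$
\end{lemma}

\begin{proof}
(i) Put $\delta=\e/2$. On $\cA_n^c$ we have $V_n^{\delta}\ge V_n^{\e}>H_n^{-\e}\ge H_n^0$, so $G_n^{0,\delta}=G_n^{-\e,\delta}$. By Cauchy--Schwarz, Lemma \ref{l:rains} and \eqref{e:g},
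\begin{align*}
\P(\cA_n^c)^2\le\Big(\E\, e^{\frac\delta2(G_n^{0,\delta}-G_n^{-\e,\delta})}\Big)^2
&\le \E\, e^{\delta(G_n^{0,\delta}-4n)}\;\E\, e^{-\delta(G_n^{-\e,\delta}-4n)}\\
&=e^{n(2g(\delta)-g(\e))}\le e^{-3n\e^3}.
\end{align*}

(ii) We have $G_n=\max\{H_n^{-\e},V_n^\e\}\le\max\{G_n^{-\e,2\e},G_n^{0,\e}\}$. Both parameter pairs on the right satisfy $a+b=\e$ and $g(a)+g(b)\le g(2\e)\le64\e^3$. Apply Lemma \ref{l:rains} and Markov's inequality to each.
\end{proof}

We next record the one-point estimates in the form in which they will be used.

\begin{lemma}\label{l:one}
The following hold for all $n\in\N$.
\begin{enumerate}
\item[(i)] $\P(T_n\ge x)\le 2e^{-x/16}$ for $x\ge10n$.
\item[(ii)] $\|T_n-4n\|_2\le Cn^{1/3}$.
\item[(iii)] For each $M\ge0$ we have $\E(T_n-\E T_n-Mn^{1/3})_+^2\ge c_Mn^{2/3}$, where $c_M>0$ depends only on $M$.
\end{enumerate}
In particular, $cn^{2/3}\le\Var T_n\le Cn^{2/3}$.
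\end{lemma}

\begin{proof}
Since $T_n\le G_n$, Lemma \ref{l:stat}(ii) with $\e=\frac18$ gives $\P(T_n\ge x)\le2e^{(5n-x)/8}$, and (i) follows. With $\e=\frac18n^{-1/3}$ it gives $\P(T_n\ge4n+tn^{1/3})\le2e^{(1-t)/8}$. Together with Theorem \ref{t:onepoint}(a), this proves (ii).

By (ii), the expectation in (iii) is at least $n^{2/3}\,\P\big(T_n>4n+(C+M+1)n^{1/3}\big)$. This probability is positive for each $n$ because $T_n\ge\omega_{\mathbf 1}$, and it has a positive limit by Theorem \ref{t:onepoint}(b).
\end{proof}

\subsection{Increments in time}
The next lemma is deterministic.

\begin{lemma}\label{l:cross}
Let $r\in\N$ and $v\in\N^2$. Suppose that $\cA_r$ occurs and that the polymer $\gamma$ from $\mathbf 1$ to $v$ contains a vertex $(r+i,r-i)$ with $i\ge0$. Then
$$T_{\mathbf 1,v}-T_r\le G(v)-G_r .$$
\end{lemma}

\begin{proof}
Let $\pi$ be a path that attains $G_r$ and starts horizontally, and let $(j,1)$ be its first vertex in $\N^2$. For $j+1\le d\le2r$, each of $\gamma$ and $\pi$ has exactly one vertex on the line $x+y=d$. Consider the $x$-coordinate of the former minus that of the latter. This integer is at most $0$ for $d=j+1$, equals $i\ge0$ for $d=2r$, and changes by at most one at each step. So the two paths share a vertex of $\N^2$.

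Exchange the parts of $\gamma$ and $\pi$ after that vertex. This produces a path from $\mathbf 1$ to $\mathbf r$ and a path from $\mathbf 0$ to $v$, and it preserves the total weight. Hence $T_{\mathbf 1,v}+G_r\le T_r+G(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:defect}]
Rotating the square $\{1,\dots,n\}^2$ by a half turn shows that the law of $\Delta$ is unchanged when $r$ is replaced by $n-r$. We may therefore assume that $k:=n-r\le r$. Put $D:=T_n-T_r-4k$. Then
$$0\le\Delta=D-(Y-4k)\le D_++|Y-4k|,$$
so by Lemma \ref{l:one}(ii) it suffices to show that $\|D_+\|_2\le Ck^{1/3}$.

Let $(r+I,r-I)$ be the vertex at which the polymer from $\mathbf 1$ to $\mathbf n$ meets the antidiagonal through $\mathbf r$. Reflection in the diagonal preserves $D$ and changes the sign of $I$. Hence for $x>0$ and $0<\e\le\frac18$,
\begin{equation}\label{e:tail}
\begin{split}
\P(D\ge x)\le2\,\P(D\ge x,\ I\ge0)&\le2\,\P(\cA_r^c)+2\,\P(G_n-G_r\ge4k+x)\\
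&\le2e^{-r\e^3}+4e^{64k\e^3-\e x}.
\end{split}
\end{equation}
The second inequality is Lemma \ref{l:cross}. The third is Lemma \ref{l:stat}, since $G_n-G_r$ has the law of $G_k$ by Theorem \ref{t:burke}.

Choose $\e=\frac18\min\{1,\sqrt{x/(2k)}\}$, so that $64k\e^2\le x/2$. We claim that
$$\P(D\ge x)\le6e^{-\e x/1280}.$$
If $x\le20r$, then $r\e^2\ge\frac1{64}\min\{r,x/2\}\ge x/1280$, and the claim follows from \eqref{e:tail}. If $x>20r$, then $x>10n$, and it follows from $D\le T_n$ and Lemma \ref{l:one}(i).

For $x=tk^{1/3}$ with $t\ge1$ we have $\e x\ge t/12$. Thus $\P(D\ge tk^{1/3})\le6e^{-ct}$ for all $t\ge1$, which gives $\|D_+\|_2\le Ck^{1/3}$.
\end{proof}

\subsection{Increments in space}
This subsection is not used later.

\begin{proof}[Proof of Theorem \ref{t:profile}]
Put $x=zs^{1/2}$ and $\e=\min\{\frac18,\frac{x}{32s}\}$, and let $p$ be the probability to be bounded. On $\cA_n$, Lemma \ref{l:cross} with $r=n$ gives
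$$L_{n,i}-L_{n,0}\le S_i:=G(n+i,n-i)-G(n,n)\qquad\text{for }0\le i<s.$$
By Theorem \ref{t:burke}, $S$ is a random walk with steps distributed as $\xi-\eta$, where $\xi$ and $\eta$ are independent exponentials of rates $\frac12-\e$ and $\frac12+\e$. We have
$$1\le\E\, e^{\e(\xi-\eta)}=\frac{1-4\e^2}{1-16\e^2}\le e^{16\e^2}.$$
Doob's inequality for the submartingale $e^{\e S_i}$, and reflection in the diagonal for negative $i$, now give
$$p\le2e^{-n\e^3}+2e^{16s\e^2-\e x}\le2e^{-n\e^3}+2e^{-\e x/2}.$$
If $x\le20n$, then $nx\ge s^2$ implies $n\e^2\ge\min\{n/64,\,x/1024\}\ge x/1280$. If $x>20n$, then $p\le\P(T_{2n}\ge x)\le2e^{-x/16}$ by Lemma \ref{l:one}(i). In both cases $p\le4e^{-\e x/1280}$. Finally, $\e x=\min\{zs^{1/2}/8,\,z^2/32\}$.
\end{proof}

\section{Proof of upper bounds}\label{s:upper}

Abbreviate $\rho=\rho(n,r)$. The FKG inequality (Theorem \ref{t:fkg}) gives $\rho\ge0$, so
\begin{equation}\label{e:square}
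1-\rho\le1-\rho^2\le2(1-\rho).
\end{equation}
Minimizing a quadratic in $\lambda$ gives
\begin{equation}\label{e:regress}
(1-\rho^2)\Var T_n=\min_{\lambda\in\R}\Var(T_n-\lambda X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
We use the decomposition \eqref{e:dec}, Proposition \ref{p:defect} and the variance bounds of Lemma \ref{l:one}. Since $X$ and $Y$ are independent,
$$\Cov(X,T_n)=\Var X+\Cov(X,\Delta)\le\Var X+\sqrt{\Var X}\,\|\Delta\|_2\le Cr^{2/3}.$$
Dividing by $\sqrt{\Var T_r\Var T_n}\ge c(rn)^{1/3}$ proves (i). Taking $\lambda=1$ in \eqref{e:regress} gives
$$(1-\rho^2)\Var T_n\le\Var(Y+\Delta)\le2\Var Y+2\|\Delta\|_2^2\le C(n-r)^{2/3}.$$
Dividing by $\Var T_n\ge cn^{2/3}$ and using \eqref{e:square} proves (ii).
\end{proof}

\section{Proof of lower bounds}\label{s:lower}

The next lemma uses nothing about the exponential distribution. It holds for any independent, nonnegative, square integrable weights.

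\begin{lemma}\label{l:cov}
In the decomposition \eqref{e:dec}, the following hold.
\begin{enumerate}
\item[(i)] $\Cov(X,T_n)\ge\E(X-\E X-\E\Delta)_+^2$.
\item[(ii)] $\Var(T_n-\lambda X)\ge\E(Y-\E Y-\E\Delta)_+^2$ for every $\lambda\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=\E(X+\Delta)$ and write $X=\min\{X,m\}+(X-m)_+$. Both $\min\{X,m\}$ and $T_n$ are increasing functions of the weights, so their covariance is nonnegative by the FKG inequality. Using next that $Y$ is independent of $X$, and finally that $\Delta\ge0$, we get
\begin{align*}
\Cov(X,T_n)\ge\Cov\big((X-m)_+,\,T_n\big)&=\Cov\big((X-m)_+,\,X+\Delta\big)\\
&=\E\big[(X-m)_+(X+\Delta-m)\big]\ge\E(X-m)_+^2 .
\end{align*}

(ii) Conditional expectation does not increase variance, and $\E[X\mid Y]$ is constant. Since $\E[\Delta\mid Y]\ge0$,
\begin{align*}
\Var(T_n-\lambda X)\ge\Var\big(\E[T_n-\lambda X\mid Y]\big)
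&=\E\big(Y-\E Y+\E[\Delta\mid Y]-\E\Delta\big)^2\\
&\ge\E(Y-\E Y-\E\Delta)_+^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
By Proposition \ref{p:defect}, $\E\Delta\le Kr^{1/3}$ and $\E\Delta\le K(n-r)^{1/3}$. Recall that $X=T_r$ and that $Y$ has the law of $T_{n-r}$. Lemma \ref{l:cov}, the identity \eqref{e:regress} and Lemma \ref{l:one}(iii) with $M=K$ therefore give
$$\Cov(T_r,T_n)\ge c_Kr^{2/3},\qquad(1-\rho^2)\Var T_n\ge c_K(n-r)^{2/3}.$$
Dividing the first inequality by $\sqrt{\Var T_r\Var T_n}\le C(rn)^{1/3}$ proves (i). Dividing the second by $\Var T_n\le Cn^{2/3}$ and using \eqref{e:square} proves (ii).
\end{proof}

\appendix
\section{Results quoted from the literature}\label{s:app}

\begin{theorem}[Harris--FKG inequality; see \cite{EPW}]\label{t:fkg}
Two square integrable, coordinatewise nondecreasing functions of finitely many independent real random variables have nonnegative covariance.
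\end{theorem}

\begin{theorem}\label{t:onepoint}
The passage time $T_n$ has the following properties.
\begin{enumerate}
\item[(a)] $\P(T_n\le4n-tn^{1/3})\le Ce^{-ct^3}$ for all $n\in\N$ and $t>0$.
\item[(b)] $2^{-4/3}n^{-1/3}(T_n-4n)$ converges in law to the GUE Tracy--Widom distribution, which is continuous and gives positive mass to every half-line $(t,\infty)$.
\end{enumerate}
\end{theorem}

The convergence in (b) is \cite[Theorem 1.6]{Jo00}. Part (a) is \cite[Theorem 2]{LR}, since $T_n$ has the law of the largest eigenvalue of the $n\times n$ Laguerre unitary ensemble \cite[Proposition 1.4]{Jo00}.

\begin{theorem}[Burke property]\label{t:burke}
Let $|b|<\frac12$ and $G=G^{-b,b}$. Along any down-right path in $\Z_{\ge0}^2$, the increments of $G$ across the edges of the path are independent. A horizontal increment $G(i,j)-G(i-1,j)$ is exponential of rate $\frac12-b$, and a vertical increment $G(i,j)-G(i,j-1)$ is exponential of rate $\frac12+b$. Consequently, $G_{r+k}-G_r$ has the law of $G_k$ for all $r,k\in\N$.
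\end{theorem}

This is \cite[Lemma 4.2]{BCS}. To see the last assertion, note that $G(\mathbf r+\cdot)-G(\mathbf r)$ satisfies the last passage recursion with the weights on $\mathbf r+\N^2$. Its boundary increments are independent of those weights and lie on a down-right path, so they have the law of the original boundary weights.

\end{document}
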